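\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bi}{\mathbf{i}}

\title{The Minimax Rate for Differentially Private U-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately $\E[h(X_1,\dots,X_k)]$ can be estimated from $n$ i.i.d.\ observations under $\eps$-differential privacy. The kernel $h$ may be degenerate to any fixed order, it may be bounded, sub-Gaussian, or have only $p\ge2$ moments, and its degree $k$ may grow with $n$. Our upper and lower bounds agree up to constant factors. For example, for bounded degenerate kernels the minimax error is of order
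\[
\frac kn+\frac{k^{3/2}\sqrt{\log(n\eps/k)}}{n^{3/2}\eps}+\frac{k^2}{n^2\eps^2},
\]
and the logarithm cannot be removed. The estimator uses linear programming to control local H\'ajek projections of all orders, and runs in time polynomial in $\binom nk$. The results settle two questions left open by Chaudhuri, Loh, Pandey, and Sarkar: the rate for sub-Gaussian degenerate kernels, and a statistical lower bound in the degenerate case.
\end{abstract}

\section{Introduction}

Many parameters have the form $\theta=\E[h(X_1,\dots,X_k)]$ for a symmetric kernel $h$. Their classical estimator is the U-statistic $U_n$, the average of $h$ over all $k$-subsets of the sample~\cite{Hoeffding48,Lee}. In goodness-of-fit and independence testing the kernel is typically degenerate under the null. Then $U_n$ has error $n^{-1}$ or smaller, and the noise added by a private mean estimator can be as large as the statistical error, or much larger.

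Chaudhuri, Loh, Pandey, and Sarkar~\cite{CLPS} studied this problem under central differential privacy; for the local model, see~\cite{Bell}. They showed that less noise suffices when the local H\'ajek projections of the data are concentrated. Their algorithm has since been used for confidence regions~\cite{PSLM} and for signal detection~\cite{Hung}. For degenerate kernels, however, their guarantee requires boundedness and gains nothing from degeneracy beyond the first order. Their lower bound in that case concerns approximating $U_n$ on one deterministic dataset, and they offer it as evidence of optimality, not as a bound for estimating $\theta$.

\textbf{This paper makes three contributions.}

1. We give a private algorithm that generalizes the main theorem of~\cite{CLPS} to unbounded kernels and to projections of every order (Theorem~\ref{thm:alg}).

2. We prove a moment inequality for these projections whose constants do not depend on $k$ (Lemma~\ref{lem:moment}). It yields error bounds for every order of degeneracy.

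3. We prove matching lower bounds over exactly degenerate distributions, including all logarithmic factors (Theorem~\ref{thm:lower}). Table~\ref{tab} lists the resulting rates.

\begin{table}[htb]
\centering\small
\begin{tabular}{lll}
\toprule
Kernel & Upper bound in \cite{CLPS} & Minimax error (Theorem~\ref{thm:main})\\
\midrule
Sub-Gaussian, $r=1$ & $N^{-1/2}+\tilde O(\eta+\sqrt k\,\eta^2)$ & $N^{-1/2}+\eta\sqrt\Lambda$\\
Bounded, $r=2$ & $N^{-1}+\tilde O(\eta/\sqrt N+\eta^2)$ & $N^{-1}+\eta\sqrt{\Lambda/N}+\eta^2$\\
Sub-Gaussian, $r=2$ & private error as for $r=1$ & $N^{-1}+\eta\Lambda/\sqrt N+\eta^2\sqrt\Lambda$\\
Bounded, $r\ge3$ & private error as for $r=2$ & $N^{-r/2}+\eta(\Lambda/N)^{(r-1)/2}+\eta^r$\\
$p$ moments, any $r$ & not treated & $N^{-r/2}+\eta^{r(1-1/p)}$\\
\bottomrule
\end{tabular}
\caption{Rates for kernels of unit scale and rank at least $r$. Here $N\asymp n/k$, $\eta\asymp k/(n\eps)$, and $\Lambda=\log(1/\eta)$. The case $r=1$ assumes no degeneracy, and $r=2$ is the usual degenerate case.}
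\label{tab}
\end{table}

Section~\ref{sec:background} sets up the problem and Section~\ref{sec:earlier} describes earlier work. Section~\ref{sec:main} contains the algorithm and the main theorems, Section~\ref{sec:app} gives two applications, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendix.

\section{Background and problem setup}\label{sec:background}

Let $X_1,\dots,X_n$ be i.i.d.\ from an unknown distribution $\D$, and let $h$ be a known symmetric real function of $k$ arguments, with mean $\theta$. Norms $\|\cdot\|_p$ of kernels are taken under $\D^k$. Throughout, $0<\eps\le1$ and
\[
N=\lfloor n/k\rfloor,\qquad \eta=\frac1{N\eps},\qquad \Lambda=\log\frac1\eta .
\]

\subsection{U-statistics}
Write $\I_{n,k}$ for the family of $k$-subsets of $[n]$. Let $H$ be the array with entries $H_S=h(X_S)$ for $S\in\I_{n,k}$, so that $U_n$ is the average entry of $H$. Put $\zeta_0=0$ and $\zeta_j=\var(\E[h\mid X_1,\dots,X_j])$. We say that $h$ has \emph{rank at least $r$} if $\zeta_{r-1}=0$. The Hoeffding decomposition~\cite{Lee} then gives numbers $\delta_j$ with $\zeta_k=\sum_{j\ge r}\binom kj\delta_j^2$ and
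\begin{equation}\label{eq:var}
\var(U_n)=\sum_{j\ge r}\binom kj^2\binom nj^{-1}\delta_j^2\le (k/n)^r\zeta_k .
\end{equation}
We use one of two tail conditions, for a fixed $p\in[2,\infty)$ or a fixed $a\ge0$:
\[
(\mathrm M_p)\quad\|h-\theta\|_p\le\sigma,\qquad\qquad
(\mathrm T_a)\quad\|h-\theta\|_q\le\sigma q^a\ \text{ for all }q\ge2 .
\]
The values $a=0,\frac12,1$ describe bounded, sub-Gaussian, and sub-exponential kernels.

\subsection{Differential privacy}
Two datasets are adjacent if they differ in one entry. An algorithm $\mathcal A$ is $(\eps,\delta)$-differentially private~\cite{DMNS} if $\P(\mathcal A(X)\in E)\le e^\eps\P(\mathcal A(X')\in E)+\delta$ for all adjacent $X,X'$ and all events $E$. It is $\eps$-differentially private if this holds with $\delta=0$. We need two standard facts.

First, suppose a score $\mathrm{sc}(t)$ changes by at most $1$ between adjacent datasets. Then sampling $t$ from a fixed finite set with probability proportional to $e^{-\eps\,\mathrm{sc}(t)/2}$ is $\eps$-differentially private~\cite{MT}.

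Second, if $\delta\le\eps$, the outputs on adjacent datasets are within total variation distance $\eps+\delta\le2\eps$. Hence any two coupled random datasets satisfy
\begin{equation}\label{eq:couple}
\TV(\mathcal A(X),\mathcal A(X'))\le\E\min\{1,\,2\eps\,d_{\rm Ham}(X,X')\}.
\end{equation}
The use of couplings for private lower bounds follows~\cite{ASZ}.

\subsection{Minimax error}
Fix $r$, a tail condition, and a bound $R$. For a kernel $h$, let $\mathcal P(h)$ be the set of $\D$ under which $h$ has rank at least $r$, satisfies the tail condition, and has $|\theta|\le R$. The minimax error is
\[
\mathcal R=\sup_h\ \inf_{\mathcal A}\ \inf\Big\{x:\ \sup_{\D\in\mathcal P(h)}\P(|\mathcal A(X_1,\dots,X_n)-\theta|>x)\le\tfrac14\Big\}.
\]
Here $h$ ranges over kernels of degree $k$ on arbitrary spaces, and $\mathcal A$ over $\eps$-differentially private algorithms, which may depend on $h$.

\section{Earlier bounds and off-the-shelf tools}\label{sec:earlier}

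Let $\hat h(I)$ be the average of $H_S$ over the sets $S\supseteq I$. For $|I|=1$ this is the local H\'ajek projection of~\cite{CLPS}. Suppose the range of $h$ has length $B$ and $\max_i|\hat h(\{i\})-U_n|\le\xi$ with probability $0.99$. At constant confidence, Theorem~2 of~\cite{CLPS} gives error
\begin{equation}\label{eq:clps}
O\big(\sqrt{\var(U_n)}+\eta\xi+(\eta^2+\eta^3)B\big),
\end{equation}
up to a constant factor in the sample size. The method extends the edge density estimator of Ullman and Sealfon~\cite{US}. Related control of row sums underlies node-private graph estimation~\cite{BCSZ,CDHS} and private mean testing~\cite{Narayanan}, where rates are known up to logarithms. For $k=1$, the private error $\eta^{1-1/p}$ under $(\mathrm M_p)$ is due to Kamath, Singhal, and Ullman~\cite{KSU}.

General reductions do not give our results directly. Subsample-and-aggregate~\cite{NRS} computes U-statistics on blocks of about $n\eps$ points. This gives error about $\eta^{r/2}$, which is the right order only for $p=2$. Joly and Lugosi~\cite{JL} use blocks in a related way for robust estimation of degenerate kernels. The black-box mechanisms of~\cite{LRSS} search over all ways of deleting at least $1/\eps$ points, and so take time $n^{\Omega(1/\eps)}$. The faster mechanisms of~\cite{BLMS} apply to monotone statistics and trade accuracy for time.

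Our algorithm follows the inverse sensitivity approach~\cite{AD}, with the distance to a well-behaved dataset replaced by a convex relaxation, as in~\cite{HKMN}. The relaxation we use is a lift in the style of Sherali and Adams~\cite{SA}.

\section{Main results}\label{sec:main}

\begin{theorem}[Minimax rates]\label{thm:main}
Fix $r\ge1$ and a tail condition. There is a constant $C$ such that the following holds whenever $k\ge r$, $0<\sigma\le R$, and $N\eps\ge C\log(e+R/\sigma)$:
\begin{align*}
\text{under }(\mathrm M_p),\qquad \mathcal R&\asymp\sigma\Big(N^{-r/2}+\eta^{r(1-1/p)}\Big);\\
\text{under }(\mathrm T_a),\qquad \mathcal R&\asymp\sigma\Big(N^{-r/2}+\Lambda^a\,\eta\,(\Lambda/N)^{(r-1)/2}+\Lambda^a\eta^r\Big).
\end{align*}
The constant $C$ and the implied constants depend only on $r$ and on $p$ or $a$. The upper bounds are attained by Algorithm~\ref{alg}.
\end{theorem}

For a kernel with $|h|\le\sigma$ we can take $R=\sigma$, and then the sample size condition loses nothing. If it fails, the minimax error is of order $\sigma$, since $\mathcal R\le R$ and $\mathcal R$ is nonincreasing in $n$.

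\subsection{Key intuition}
For an array $G$ indexed by $\I_{n,k}$ and a set $I$ with $|I|\le k$, define
\[
D_I(G)=\binom nk^{-1}\sum_{S\supseteq I}G_S .
\]
We identify a scalar with the corresponding constant array. Then $D_I(1)\le(k/n)^{|I|}\le N^{-|I|}$ and $D_I(H-U_n)=D_I(1)(\hat h(I)-U_n)$. By inclusion--exclusion, deleting a set $T$ of observations leaves
\[
\binom nk^{-1}\sum_{S\cap T=\varnothing}G_S=\sum_{I\subseteq T,\ |I|\le k}(-1)^{|I|}D_I(G).
\]
Privacy forces an estimator to tolerate changes to about $1/\eps$ observations. For $|T|\approx1/\eps$, the sets of size $j$ contribute about $\eta^j$ times the size of a centered projection of order $j$. For a kernel of rank $r$ and $j\le r$, that size is about $N^{-(r-j)/2}$. The extreme cases $j=0,1,r$ give the three terms of Theorem~\ref{thm:main}.

\subsection{Proposed algorithm}
The algorithm takes tolerances $\xi_1,\dots,\xi_k\ge0$ for projections of each order. It also takes a budget $b\ge0$ for violations of these tolerances, which is what accommodates heavy tails. Set
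\[
\rho=b+\sum_{j=1}^k(4\eta)^j\xi_j ,
\]
and assume $\rho>0$. In the following definition, $I$ and $J$ range over nonempty subsets of $[n]$ of size at most $k$.

\begin{definition}[Regular arrays]\label{def:reg}
Let $\mathcal C$ be the cone of triples $(y,G,v)$, with $y\ge0$, $G$ an array, and $v=(v_J)\ge0$, such that
\[
D_\varnothing(G)=0,\qquad \sum_JN^{-|J|}v_J\le yb,\qquad
|D_I(G)|\le N^{-|I|}\sum_{J\subseteq I}(y\xi_{|J|}+v_J)\quad\text{for all }I.
\]
The array $H$ is \emph{regular} if $(1,H-U_n,v)\in\mathcal C$ for some $v$.
\end{definition}

For an integer $\ell\ge0$ and $t\in\R$, we define a linear program $\LP_\ell(H,t)$. Its unknowns are triples $(y^A,G^A,v^A)\in\mathcal C$, one for each $A\subseteq[n]$ with $|A|\le k$, with $y^\varnothing=1$. It has two further groups of constraints.
\begin{itemize}
\item[(P1)] For $u$ equal to $y$ or to any $v_J$, for every set $A_0$, and for every $j\ge0$ with $|A_0|+j\le k$,
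\[
\sum_{A\supseteq A_0,\ |A|=|A_0|+j}u^A\le\binom\ell j u^\varnothing .
\]
\item[(P2)] For every $S\in\I_{n,k}$,
\[
w_S:=\sum_{A\subseteq S}(-1)^{|A|}y^A\ge0\qquad\text{and}\qquad\sum_{A\subseteq S}(-1)^{|A|}G^A_S\ge(H_S-t)\,w_S .
\]
\end{itemize}
To interpret these constraints, suppose $|T|\le\ell$, $(1,G,v)\in\mathcal C$, and $G_S\ge H_S-t$ whenever $S\cap T=\varnothing$. Then the triples $\mathbf 1\{A\subseteq T\}(1,G,v)$ are feasible. So the program relaxes the statement that, after $\ell$ deletions, $H$ lies below a regular array with mean $t$.

\begin{algorithm}[htb]
\caption{\textbf{PrivateMeanLP}$(H,\eps,R,\xi_1,\dots,\xi_k,b)$}\label{alg}
\begin{algorithmic}[1]
\STATE $L\gets\lfloor N/3\rfloor$ and $\mathcal G\gets\rho\mathbb Z\cap[-R-\rho,R+\rho]$.
\STATE For $t\in\mathcal G$, let $\mathrm{sc}(t)$ be the least $\ell\le L$ for which $\LP_\ell(H,t+\rho)$ and $\LP_\ell(-H,-t+\rho)$ are both feasible. If there is no such $\ell$, let $\mathrm{sc}(t)=L+1$.
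\RETURN $\tilde\theta\in\mathcal G$, drawn with probability proportional to $e^{-\eps\,\mathrm{sc}(\tilde\theta)/2}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $N\ge3$. Algorithm~\ref{alg} is $\eps$-differentially private for every kernel and every choice of parameters. It runs in time polynomial in $\binom nk$ and the bit length of its inputs. If $H$ is regular and $|U_n|\le R$, then for every $x>1$,
\[
\P(|\tilde\theta-U_n|>x\rho)\le\frac{72}{x-1}+\Big(\frac{2R}\rho+3\Big)e^{-N\eps/6}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:alg}.

\begin{remark}
Theorem~\ref{thm:alg} implies~\eqref{eq:clps}. Shift $h$ so that $|h|\le B$, and take $R=B$, $\xi_1=\xi$, $\xi_2=B$, and all other parameters zero (omit $\xi_2$ and add $\eta B$ to $\xi_1$ if $k=1$). The hypothesis of~\eqref{eq:clps} makes $H$ regular with $v=0$, and $\rho=O(\eta\xi+\eta^2B)$. Since $\rho\ge\eta^2B$, the exponential term is small once $\eta$ is below an absolute constant. For larger $\eta$ the bound~\eqref{eq:clps} is trivial.
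\end{remark}

\subsection{Application to different types of kernels}
The parameters are chosen using the following inequality, proved in Appendix~\ref{app:moment}.

\begin{lemma}\label{lem:moment}
Suppose $h$ has rank at least $r$ and $\|h-\theta\|_p\le\sigma$, where $2\le p\le N/81$. Put $\kappa=9\sqrt{p/N}$ and $s_j=9^j\kappa^{(r-j)_+}\sigma$. There are nonnegative random variables $\gamma_J$, for $0\le|J|\le k$, such that
\[
|D_I(H-\theta)|\le N^{-|I|}\sum_{J\subseteq I}\gamma_J\quad(0\le|I|\le k),\qquad
\E\sum_{|J|=j}\gamma_J^p\le N^js_j^p\quad(0\le j\le k).
\]
\end{lemma}

The case $I=\varnothing$ reads $\|U_n-\theta\|_p\le(81p/N)^{r/2}\sigma$. The constants do not involve $k$, whereas those in the classical decoupling inequalities grow rapidly with $k$; see~\cite{Minsker} for a discussion.

\begin{theorem}\label{thm:upper}
There is a constant $C_r$, depending only on $r$, with the following property. Suppose the hypotheses of Lemma~\ref{lem:moment} hold, $k\ge r$, $|\theta|\le R$, and $N\eps\ge C_r\log(e+R/\sigma)$. Then Algorithm~\ref{alg}, with parameters depending only on $n,k,r,p,\eps,\sigma,R$, satisfies
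\[
|\tilde\theta-U_n|\le C_r\sigma\Big(\eta^{1-1/p}(p/N)^{(r-1)/2}+\eta^{r(1-1/p)}\Big)
\]
with probability at least $0.9$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The comparison is with the U-statistic of the full sample, so the non-private part of the error is $|U_n-\theta|$ itself.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
By~\eqref{eq:var} and Chebyshev's inequality, $|U_n-\theta|=O(\sigma N^{-r/2})$ with probability $0.9$. Under $(\mathrm M_p)$, apply Theorem~\ref{thm:upper} and use
$\eta^{1-1/p}N^{-(r-1)/2}\le\eta^{r(1-1/p)}+N^{-r/2}$.
Under $(\mathrm T_a)$, apply it with $p=\Lambda$ and with $\sigma\Lambda^a$ in place of $\sigma$, so that $\eta^{-1/p}=e$. In both cases $2\le p\le N/81$ if $C$ is large, because $\Lambda\le\log N$.
\end{proof}

For confidence $1-\alpha$, take the median of independent runs on $\lceil8\log(1/\alpha)\rceil$ disjoint parts of the sample, as in~\cite{CLPS}. The upper bounds then hold with $n$ replaced by the size of one part.

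\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
In the setting of Theorem~\ref{thm:main}, both stated rates are lower bounds for $\mathcal R$, up to constants. This remains true if $\mathcal A$ is only required to be $(\eps,\delta)$-differentially private for some $\delta\le\eps$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}, and it completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Consider bounded kernels with $r=2$. The term $\eta/\sqrt N\asymp k^{3/2}/(n^{3/2}\eps)$ identified in~\cite{CLPS} is the geometric mean of $N^{-1}$ and $\eta^2$, so it never dominates their sum. One might therefore expect the minimax error to be $N^{-1}+\eta^2$. Theorem~\ref{thm:lower} shows that this is false: at $\eps=N^{-1/2}$ the error is of order $\sqrt{\log N}/N$.
\end{remark}

\textbf{Idea behind the middle term.} Among polynomially many types of observation, the largest empirical projection exceeds a typical one by a factor $\Lambda^{(r-1)/2}$. Moving mass $\eta$ onto those types shifts $U_n$ by $\eta(\Lambda/N)^{(r-1)/2}$, and a private algorithm cannot detect such a move. We construct priors under which the altered sample looks like a genuine sample from a distribution with the shifted value of $\theta$. These distributions are only approximately degenerate, and we make them exactly degenerate by adding atoms of mass $O(\eta)$.

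\section{Applications}\label{sec:app}

\textbf{1. Limit distributions.} Tests based on degenerate U-statistics are often calibrated by the limit law of $n^{r/2}(U_n-\theta)$. A private statistic can have the same limit, even when the kernel is unbounded.

\begin{corollary}
Fix $k$, $h$, $R$, and $\D\in\mathcal P(h)$ under $(\mathrm M_p)$, with $p>2$. If $\eps\,n^{(p-2)/(2p-2)}\to\infty$, there is an $\eps$-differentially private $\tilde\theta$ with $n^{r/2}(\tilde\theta-U_n)\to0$ in probability.
\end{corollary}
\begin{proof}
The hypothesis says that $\eta^{1-1/p}=o(n^{-1/2})$. Use the parameters of Appendix~\ref{app:upper} with $K_n\sigma$ in place of $\sigma$, where $K_n\to\infty$ so slowly that $\rho=o(n^{-r/2})$. The three failure probabilities bounded there by Markov's and Chebyshev's inequalities now tend to zero. Let $x\to\infty$ slowly in Theorem~\ref{thm:alg}.
\end{proof}

The threshold for $\eps$ does not depend on $r$. If instead $\eps\,n^{(p-2)/(2p-2)}\to0$, Theorem~\ref{thm:lower} shows that the minimax error is of larger order than $n^{-r/2}$.

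\textbf{2. Unknown rank.} The rates of Theorem~\ref{thm:main} can be attained without knowing $r$, by a Lepski-type argument. For each $j\in[k]$, run the median estimator tuned to rank $j$, with privacy parameter $2^{-j}\eps$ and failure probability $2^{-j}/4$. Let $I_j$ be the resulting confidence interval, or $I_j=\R$ if the sample size condition fails. Return a point of the last nonempty set in the sequence $I_1,\ I_1\cap I_2,\ \dots$. This is $\eps$-differentially private by composition. With probability at least $3/4$, all of $I_1,\dots,I_r$ contain $\theta$, and then the output lies in $I_r$. Only the constants, which already depend on $r$, have changed.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} gives the dependence of the minimax error on $n$, $k$, and $\eps$ for each fixed rank and tail class. It is a worst-case statement over kernels, and a particular kernel may be easier. We have not determined the optimal dependence on a small failure probability, nor shown that the factor $\log(e+R/\sigma)$ in the sample size condition is optimal for large $k$. The algorithm needs a bound on $\sigma$. Its linear programs are also much more expensive than the reweighting scheme of~\cite{CLPS}, and we do not give a subsampled version.

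\begin{thebibliography}{99}\small
\bibitem{ASZ} J.~Acharya, Z.~Sun, and H.~Zhang. Differentially private testing of identity and closeness of discrete distributions. \emph{NeurIPS}, 2018.
\bibitem{AD} H.~Asi and J.~Duchi. Instance-optimality in differential privacy via approximate inverse sensitivity mechanisms. \emph{NeurIPS}, 2020.
\bibitem{Bell} J.~Bell, A.~Bellet, A.~Gasc\'on, and T.~Kulkarni. Private protocols for U-statistics in the local model and beyond. \emph{AISTATS}, 2020.
\bibitem{BCSZ} C.~Borgs, J.~Chayes, A.~Smith, and I.~Zadik. Revealing network structure, confidentially: Improved rates for node-private graphon estimation. \emph{FOCS}, 2018.
\bibitem{BLMS} G.~Brown, E.~Linder, M.~Majid, and V.~Singhal. Privately estimating monotone statistics in polynomial time. arXiv:2605.27912, 2026.
\bibitem{CLPS} K.~Chaudhuri, P.-L.~Loh, S.~Pandey, and P.~Sarkar. On differentially private U-statistics. \emph{NeurIPS}, 2024. Numbering follows arXiv:2407.04945.
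\bibitem{CDHS} H.~Chen, J.~Ding, Y.~Hua, and D.~Steurer. Private edge density estimation for random graphs: Optimal, efficient and robust. arXiv:2405.16663, 2024.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem{EI} A.~Eskenazis and P.~Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields}, 178, 2020.
\bibitem{GH} A.~Giannopoulos and M.~Hartzoulaki. Random spaces generated by vertices of the cube. \emph{Discrete Comput. Geom.}, 28, 2002.
\bibitem{Hoeffding48} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19, 1948.
\bibitem{Hoeffding63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem{HKMN} S.~Hopkins, G.~Kamath, M.~Majid, and S.~Narayanan. Robustness implies privacy in statistical estimation. \emph{STOC}, 2023.
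\bibitem{Hung} E.~K.~H.~Hung. Minimax signal detection in regression under differential privacy. arXiv:2611.04064, 2026.
\bibitem{JL} E.~Joly and G.~Lugosi. Robust estimation of U-statistics. arXiv:1504.04580, 2015.
\bibitem{KSU} G.~Kamath, V.~Singhal, and J.~Ullman. Private mean estimation of heavy-tailed distributions. \emph{COLT}, 2020.
\bibitem{Lee} A.~J.~Lee. \emph{U-Statistics: Theory and Practice}. Marcel Dekker, 1990.
\bibitem{LRSS} E.~Linder, S.~Raskhodnikova, A.~Smith, and T.~Steinke. Privately evaluating untrusted black-box functions. arXiv:2503.19268, 2025.
\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
\bibitem{Minsker} S.~Minsker. U-statistics of growing order and sub-Gaussian mean estimators with sharp constants. \emph{Math. Stat. Learn.}, 7, 2024.
\bibitem{Narayanan} S.~Narayanan. Private high-dimensional hypothesis testing. \emph{COLT}, 2022.
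\bibitem{NRS} K.~Nissim, S.~Raskhodnikova, and A.~Smith. Smooth sensitivity and sampling in private data analysis. \emph{STOC}, 2007.
\bibitem{PSLM} S.~Pandey, P.~Sarkar, P.-L.~Loh, and D.~Mukherjee. One-shot private confidence regions via resampling. arXiv:2610.08460, 2026.
\bibitem{SA} H.~Sherali and W.~Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.}, 3, 1990.
\bibitem{US} J.~Ullman and A.~Sealfon. Efficiently estimating Erd\H os--R\'enyi graphs with node differential privacy. \emph{NeurIPS}, 2019.
\bibitem{Weissler} F.~Weissler. Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup. \emph{J. Funct. Anal.}, 32, 1979.
\end{thebibliography}

\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{lemma}{0}

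\section*{Roadmap of the appendix}
Appendix~\ref{app:alg} analyzes the algorithm. Appendix~\ref{app:moment} proves the moment inequality, and Appendix~\ref{app:upper} combines the two. Appendix~\ref{app:lower} proves the lower bounds and is independent of the others.

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

\begin{lemma}\label{lem:stable}
Suppose $\LP_\ell(H,t)$ is feasible. Then $\LP_{\ell'}(H,t')$ is feasible for $\ell'\ge\ell$ and $t'\ge t$. If $H'$ comes from an adjacent dataset, then $\LP_{\ell+1}(H',t)$ is feasible.
\end{lemma}
\begin{proof}
The first claim holds because $\binom\ell j$ is nondecreasing in $\ell$ and $w_S\ge0$.

For the second, let the datasets differ at index $i$, and assign to each $A$ the triple previously assigned to $A\setminus\{i\}$. The triple at $\varnothing$ is unchanged. Consider (P2). If $i\in S$, both alternating sums vanish. If $i\notin S$, they are unchanged and $H'_S=H_S$.

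Now consider (P1). If $i\in A_0$, the new sum is part of the old sum for $(A_0\setminus\{i\},j)$, so it is at most $\binom\ell ju^\varnothing$. If $i\notin A_0$, the sets $A$ not containing $i$ contribute at most $\binom\ell ju^\varnothing$, and those containing $i$ contribute at most $\binom\ell{j-1}u^\varnothing$. The total is at most $\binom{\ell+1}ju^\varnothing$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $H$ is regular, $\ell\le N/3$, and $\LP_\ell(H,t)$ is feasible, then $U_n-t\le5\rho e^{\eps\ell/4}$.
\end{lemma}
\begin{proof}
Note that $\sum_j\binom\ell jN^{-j}=(1+1/N)^\ell\le1.4$. For any family of triples in $\mathcal C$ that satisfies (P1) and $y^\varnothing=1$,
\begin{align*}
\sum_A|D_A(G^A)|
&\le\sum_{j\ge1}\xi_j\sum_{i\ge j}\binom ijN^{-i}\sum_{|A|=i}y^A+\sum_J\sum_{A\supseteq J}N^{-|A|}v_J^A\\
&\le(1+1/N)^\ell\Big(\sum_{j\ge1}\binom\ell jN^{-j}\xi_j+\sum_JN^{-|J|}v^\varnothing_J\Big)
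\le1.4\,\rho e^{\eps\ell/4}.
\end{align*}
The second step uses (P1) and $\binom\ell i\binom ij=\binom\ell j\binom{\ell-j}{i-j}$. The last uses $\binom\ell jN^{-j}\le(4\eta)^j(\eps\ell/4)^j/j!$.

This bound applies to the feasible solution. It also applies to the family $y^A\cdot(1,H-U_n,v)$, where $v$ witnesses the regularity of $H$. Averaging (P2) over $S$ gives
\[
\sum_A(-1)^{|A|}D_A(G^A)\ge\sum_A(-1)^{|A|}D_A\big(y^A(H-U_n)\big)+(U_n-t)\bar w,
\]
where
\[
\bar w=\sum_A(-1)^{|A|}y^AD_A(1)\ge1-\sum_{j\ge1}\binom\ell jN^{-j}\ge0.6 .
\]
Hence $U_n-t\le(2.8/0.6)\rho e^{\eps\ell/4}$.
\end{proof}

\textbf{Privacy.} By Lemma~\ref{lem:stable}, the score changes by at most $1$ between adjacent datasets.

\textbf{Running time.} By the same lemma, each set $\{t\in\mathcal G:\mathrm{sc}(t)\le\ell\}$ is an interval of the grid, and bisection finds its endpoints. So $O(N\log|\mathcal G|)$ linear programs determine the output distribution. Each has size polynomial in $\sum_{j\le k}\binom nj\le(k+1)\binom nk$.

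\textbf{Utility.} If $H$ is regular, so is $-H$. For $t\ge U_n$, the program $\LP_0(H,t)$ is feasible: assign $(1,H-U_n,v)$ to $\varnothing$ and zero to all other sets. Thus a grid point within $\rho$ of $U_n$ has score $0$, and the normalizing sum is at least $1$.

If $\mathrm{sc}(t)\le L$, Lemma~\ref{lem:sound} applied to $H$ and $-H$ gives $|t-U_n|\le6\rho e^{\eps\,\mathrm{sc}(t)/4}$. Such a point has weight at most $36\rho^2/|t-U_n|^2$. The sum of these weights over $|t-U_n|>x\rho$ is at most $72\sum_{i\ge0}(x+i)^{-2}\le72/(x-1)$. Every other point has weight at most $e^{-N\eps/6}$, and $|\mathcal G|\le2R/\rho+3$. \qed

\section{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

We prove a contraction inequality in one variable with a complex parameter, tensorize it, and apply the Schwarz lemma. The strategy is borrowed from complex hypercontractivity~\cite{Weissler} and its use for functions with no low-degree terms~\cite{EI}.

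\begin{lemma}\label{lem:one}
Let $2\le p\le N$, let $F\in L^p(\D)$ be complex-valued with mean $c$, and let $\bar F=N^{-1}\sum_{i\le N}F(X_i)$. For every complex $z$ with $|z|\le\frac19\sqrt{N/p}$,
\[
\E|c+z(\bar F-c)|^p+\frac{9^{-p}}N\sum_{i=1}^N\E|F(X_i)-\bar F|^p\le\|F\|_p^p .
\]
\end{lemma}
\begin{proof}
Put $g=F-c$, $x=|c|^2$, and $y=\|F\|_p^2-x$. Then $\E|g|^2\le y$. Clarkson's inequality gives $|\frac{F+c}2|^p+|\frac g2|^p\le\frac12(|F|^p+|c|^p)$, and Jensen's inequality gives $\E|\frac{F+c}2|^p\ge|c|^p$. Hence
\[
\E|g|^p\le2^{p-1}\big((x+y)^{p/2}-x^{p/2}\big).
\]
Let $B=(4/9)^p\,\E|g|^p$. For $0\le\lambda\le1$, differentiation in $y$ shows that $(x+\lambda y)^{p/2}-x^{p/2}\ge\lambda^{p/2}((x+y)^{p/2}-x^{p/2})$. Taking $\lambda=64/81$ gives
\begin{equation}\label{eq:start}
|c|^p+2B\le\big(x+\tfrac{64}{81}y\big)^{p/2}.
\end{equation}

For complex $u$ and $w$ we have $(|u|+|w|)^{p-2}\le e|u|^{p-2}+(2p|w|)^{p-2}$, as is seen by separating the cases $|w|\le|u|/p$ and $|w|>|u|/p$. So Taylor's theorem gives
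\[
|u+w|^p\le|u|^p+p|u|^{p-2}\operatorname{Re}(\bar uw)+\tfrac e2p^2|u|^{p-2}|w|^2+(2p|w|)^p .
\]
Let $M_i=\E|c+\frac zN\sum_{j\le i}g(X_j)|^p$, and apply this inequality with $w=zg(X_i)/N$. The linear term has mean zero. Also $(2p|z|/N)^p\le(2/9)^p\,p/N\le(4/9)^p/N$. Therefore
\[
M_i\le M_{i-1}+\frac p2\cdot\frac{ey}{81N}\,M_{i-1}^{1-2/p}+\frac BN .
\]
Put $\tilde M_i=M_i+(2-i/N)B$. Then $\tilde M_i\le\tilde M_{i-1}+\frac p2\cdot\frac{ey}{81N}\tilde M_{i-1}^{1-2/p}$, and Bernoulli's inequality gives $\tilde M_i^{2/p}\le\tilde M_{i-1}^{2/p}+ey/(81N)$. With~\eqref{eq:start},
\[
(M_N+B)^{2/p}\le x+\tfrac{64+e}{81}\,y\le\|F\|_p^2 .
\]
Finally, $\|F(X_i)-\bar F\|_p\le2\|g\|_p$, so the second term in the lemma is at most $B$.
\end{proof}

\textbf{Tensorization.} Fix disjoint sets $V_1,\dots,V_k\subseteq[n]$, each of size $N$. Call $J$ \emph{transversal} if it lies in their union and meets each of them at most once. For a function $F$ of one variable, write
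\[
\mathsf EF=\int F\,d\D,\qquad\mathsf P_iF=F(X_i),\qquad\mathsf A_lF=N^{-1}\sum_{i\in V_l}F(X_i).
\]
For transversal $J$, define $g_J(z)$ by applying one operator to each argument of $h-\theta$. To argument $l$ we apply $\mathsf P_i-\mathsf A_l$ if $J\cap V_l=\{i\}$, and $\mathsf E+z(\mathsf A_l-\mathsf E)$ if $J\cap V_l=\varnothing$.

The groups are independent. So we may apply Lemma~\ref{lem:one} to one argument at a time, with the other variables fixed, and integrate. For $|z|\le1/\kappa$ this gives
\begin{equation}\label{eq:tensor}
\sum_{J\text{ transversal}}(9^pN)^{-|J|}\,\E|g_J(z)|^p\le\sigma^p .
\end{equation}
Let $|J|=j$. In each term of the coefficient of $z^u$ in $g_J(z)$, at least $k-j-u$ arguments of $h-\theta$ are integrated out. By the rank assumption, this coefficient vanishes if $j+u<r$. Thus $z^{-(r-j)_+}(g_J(z))_{|J|=j}$ is a polynomial with values in an $L^p$ space. Since $\kappa\le1$, the maximum principle bounds its norm at $z=1$ by its maximum on the circle $|z|=1/\kappa$. With~\eqref{eq:tensor},
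\begin{equation}\label{eq:schwarz}
\E\sum_{|J|=j,\ J\text{ transversal}}|g_J(1)|^p\le N^js_j^p .
\end{equation}

\textbf{Averaging.} As in~\cite{Hoeffding63}, now choose $V_1,\dots,V_k$ uniformly at random, and let $\E_V$ denote the expectation over this choice. Each $S\in\I_{n,k}$ is transversal with probability $N^k/\binom nk$. Writing $\mathsf P_i=(\mathsf P_i-\mathsf A_l)+\mathsf A_l$ for each $i\in I$, we get
\[
D_I(H-\theta)=\E_V\Big[N^{-k}\sum_{S\supseteq I,\ S\text{ transversal}}(H_S-\theta)\Big]
=N^{-|I|}\,\E_V\Big[\mathbf 1\{I\text{ transversal}\}\sum_{J\subseteq I}g_J(1)\Big].
\]
Set $\gamma_J=\E_V[\mathbf 1\{J\text{ transversal}\}\,|g_J(1)|]$. Subsets of transversal sets are transversal, which gives the first claim of the lemma. The second follows from Jensen's inequality and~\eqref{eq:schwarz}. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Run Algorithm~\ref{alg} with $R+10\sigma$ in place of $R$, and with
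\[
\xi_j=s_j\eta^{-j/p}+100s_0\,\mathbf 1\{j=1\},\qquad b=50\sum_{j=1}^ks_j\eta^{j(1-1/p)} .
\]

\textbf{Regularity.} For $|J|=j\ge1$, set $v_J=(\gamma_J-s_j\eta^{-j/p})_+$. Then $v_J\le\gamma_J^p(s_j\eta^{-j/p})^{1-p}$, so Lemma~\ref{lem:moment} gives $\E\sum_JN^{-|J|}v_J\le b/50$. It also gives $\E\gamma_\varnothing\le s_0$. By Markov's inequality, with probability at least $0.96$ we have both $\sum_JN^{-|J|}v_J\le b$ and $\gamma_\varnothing\le50s_0$. Since $|U_n-\theta|\le\gamma_\varnothing$, on this event every nonempty $I$ satisfies
\[
|D_I(H-U_n)|\le N^{-|I|}\Big(2\gamma_\varnothing+\sum_{\varnothing\ne J\subseteq I}\gamma_J\Big)\le N^{-|I|}\sum_{\varnothing\ne J\subseteq I}(\xi_{|J|}+v_J).
\]
So $H$ is regular. By Chebyshev's inequality, $|U_n|\le R+10\sigma$ with probability at least $0.99$.

\textbf{Size of $\rho$.} Let $u=36\eta^{1-1/p}$. If $C_r$ is large, then $u\le36\sqrt\eta\le1/2$. For $1\le j\le r$ we have $u^j\kappa^{r-j}\le u\kappa^{r-1}+u^r$, and $\sum_{j>r}u^j\le u^r$. Hence
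\[
\sigma\eta^r\le b\le\rho\le51\sigma\sum_{j\ge1}u^j\kappa^{(r-j)_+}+400\sigma\eta\kappa^r=O_r\big(\sigma(u\kappa^{r-1}+u^r)\big).
\]
The exponential term in Theorem~\ref{thm:alg} is at most $(2R/\sigma+23)\eta^{-r}e^{-1/(6\eta)}$, which is below $0.01$ if $C_r$ is large. Taking $x=7201$, the total failure probability is at most $0.07$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

In this section, ``private'' means $(\eps,\delta)$-differentially private with $\delta\le\eps$. Constants depend only on $r$ and on $p$ or $a$. It suffices to prove a lower bound for each term of the rate separately.

\subsection{Reduction to degree $r$}

Let $\pi=1/k$ if $k\ge2r$, and $\pi=1$ otherwise. Put $m=\lceil100n\pi\rceil$, so that $N\le m\le CN$. In particular, $\eps m\eta\le C$.

A \emph{canonical model} consists of a function $f$ on a product $\mathcal Y$ of $r$ spaces and a family of product distributions $Q$ on $\mathcal Y$. We require that, under each $Q$, integrating out any one argument of $f$ leaves a constant $\theta(Q)$ almost surely. The model is \emph{$\Delta$-hard} if there are two priors on the family with the following properties:
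\begin{itemize}
\item every value of $\theta(Q)$ under one prior is at distance at least $\Delta$ from every value under the other;
\item for every private algorithm run on $m$ independent draws from $Q$, the laws of the output under the two priors are within total variation distance $1/4$.
\end{itemize}

\begin{lemma}\label{lem:lift}
Suppose a canonical model is $\Delta$-hard. If $\|f\|_p\le K$ for all $Q$, then every private estimator has minimax error at least $c\sigma\Delta/K$ under $(\mathrm M_p)$. If $\|f\|_q\le Kq^a$ for all $Q$ and all $q\ge2$, the same holds under $(\mathrm T_a)$.
\end{lemma}
\begin{proof}
Let $\D_Q=(1-\pi)\delta_*+\pi Q$ on $\{*\}\sqcup\mathcal Y$, and call the points of $\mathcal Y$ \emph{active}. Let $Z$ be the number of active points among $X_1,\dots,X_k$. We first find a function $\phi$ with $|\phi|\le C$ such that $\phi(Z)=0$ whenever $Z<r$, and
\begin{equation}\label{eq:phi}
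\E[\phi(Z)\mid X_1,\dots,X_{r-1}]=1 .
\end{equation}
If $k<2r$, take $\phi(Z)=\mathbf 1\{Z\ge r\}$, which equals $1$ almost surely. Otherwise, let $L_r,\dots,L_{2r-1}$ be the Lagrange basis polynomials on the nodes $r,\dots,2r-1$. Set $\phi(j)=\E[L_j(Z)]/\P(Z=j)$ at these nodes and $\phi=0$ elsewhere. Since $Z\sim\mathrm{Bin}(k,1/k)$, we have $\P(Z=j)\ge j^{-j}/4$ at the nodes and $\E|L_j(Z)|\le C$. So $|\phi|\le C$.

By interpolation, $\phi(Z)-1$ is orthogonal to all polynomials in $Z$ of degree less than $r$. Given $Z$, the probability that $i$ specified points are all active is $\binom Zi/\binom ki$, a polynomial of degree $i$. Hence $\phi(Z)-1$ is orthogonal to every function of $r-1$ activity indicators, which proves~\eqref{eq:phi}.

Define $h$ as $\phi(Z)$ times the average of $f$ over all ordered $r$-tuples of distinct active arguments, where the $t$-th member of a tuple supplies its $t$-th coordinate to $f$. Put $h=0$ if $Z<r$. This kernel is symmetric and does not depend on $Q$.

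Condition on $X_1,\dots,X_{r-1}$ and on which points are active. Every $r$-tuple contains a point whose value has not been fixed, so the conditional mean of $h$ is $\theta(Q)\phi(Z)$. By~\eqref{eq:phi}, $h$ has mean $\theta(Q)$ and rank at least $r$. By Jensen's inequality, $\|h-\theta\|_q\le C\|f\|_q$ for all $q$, and $|\theta|\le\|f\|_2$. After multiplying $h$ by $c\sigma/K$, every $\D_Q$ belongs to $\mathcal P(h)$.

A private estimator for $n$ draws from $\D_Q$ can be simulated privately from $m$ draws from $Q$: choose the active positions at random and fill them with distinct draws. By Markov's inequality, the draws run out with probability at most $0.01$. So the output laws under the two priors are within distance $0.27$. For some $Q$, the estimator therefore errs by at least half the separation with probability at least $0.73/2>1/4$.
\end{proof}

\subsection{The term $N^{-r/2}$}

Let $\gamma=m^{-r/2}/100$ and let $M$ be a large integer. Under the two priors, draw independent signs $(\chi(u))_{u\in\mathbb Z_M}$ with mean $\gamma$ or $-\gamma$. For each $\mathbf u\in\mathbb Z_M^r$, independently draw signs $\psi_1(\mathbf u),\dots,\psi_r(\mathbf u)$, uniformly subject to their product being $\chi(u_1+\dots+u_r)$.

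A draw from $Q_t$ consists of a uniform label $u\in\mathbb Z_M$ together with the table of all $\psi_t(\mathbf u)$ with $u_t=u$. The function $f$ reads the $r$ labels, looks up the corresponding entry in each table, and multiplies these entries. Thus $|f|=1$, and under $Q$ we have $f=\chi(u_1+\dots+u_r)$. The model is canonical, with $\theta(Q)$ equal to the average of $\chi$.

Any $r-1$ of the signs $\psi_t(\mathbf u)$ are uniform and independent of $\chi$. Given the labels, a sample of size $m$ can therefore be generated from at most $m^r$ values of $\chi$, by a procedure that is the same under both priors. By Pinsker's inequality, the two laws of the sample are within distance $\sqrt{3m^r\gamma^2/2}<0.02$.

Now condition each prior on $\theta(Q)$ being within $\gamma/2$ of its mean. For large $M$ this event has probability at least $0.99$. The model is then $\gamma$-hard, and Lemma~\ref{lem:lift} applies with $K=1$.

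\subsection{The terms $\eta^{r(1-1/p)}$ and $\Lambda^a\eta^r$}

Let $\lambda=c_0\eta$ for a small constant $c_0\le1/2$, and let $f(y)=\prod_{t=1}^r(y_t-\lambda)$ on $\{0,1\}^r$. Take $Q=\delta_0^{\,r}$ or $Q=\mathrm{Ber}(\lambda)^r$. The model is canonical, with means $(-\lambda)^r$ and $0$. The two samples can be coupled to differ in at most $r\lambda m$ entries on average. By~\eqref{eq:couple}, the model is $\lambda^r$-hard if $c_0$ is small.

Under both distributions, $\|f\|_q\le(2\lambda)^{r/q}\le\eta^{r/q}$. Apply Lemma~\ref{lem:lift} with $K=\eta^{r/p}$ under $(\mathrm M_p)$. Under $(\mathrm T_a)$, use $\eta^{r/q}\le e^{-\Lambda/q}\le C(q/\Lambda)^a$ and take $K=C\Lambda^{-a}$.

\subsection{The term $\Lambda^a\eta(\Lambda/N)^{(r-1)/2}$}

Put $s=r-1$. This term is at most one of the other two unless $s\ge1$ and
\[
N^{-1/2}(\log N)^{-a-r}\le\eta\le N^{-1/2}(\log N)^{1/2},
\]
so we assume both. Then $\eta=m^{-1/2+o(1)}$. All $o(1)$ terms refer to $m\to\infty$ and are uniform in this range, and the sample size condition makes $m$ as large as we need.

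Let $d$ be the largest power of two not exceeding $m^{1/(10s)}$. For a small constant $c_1$, set
\begin{gather*}
M=d+d^2,\qquad\pi_0=d^{-1/8},\qquad\mu=m^{-1/2}d^{1/2-1/(16s)},\qquad\lambda=c_1\eta,\\
\Delta=\lambda\Big(\frac{\log d}m\Big)^{s/2},\qquad\beta=\frac\Delta{\mu^s}=m^{-1/2+o(1)}d^{-s/2+1/16},\qquad\tau=\frac{\pi_0}{20(Md)^s}.
\end{gather*}
Below, constants denoted by $C$ do not depend on $c_1$. We index the arguments of $f$ by $0,1,\dots,s$, and call argument $0$ the \emph{row} and the others the \emph{columns}.

\textbf{Step 1: the columns.} Under both priors, draw independent uniform sign vectors $\omega_1,\dots,\omega_s\in\{\pm1\}^d$. Column $t$ takes values among the signed basis vectors of $\R^d$, with
\[
Q_t(\pm e_j)=\frac{1\pm\mu\omega_{t,j}}{2d}.
\]
Its mean is $\mu\omega_t/d$. Let $Y$ denote all the column data in the sample, and let $Z_t\in\R^d$ be the sum of the $m$ draws of column $t$. Given $Y$, the signs $\omega_{t,j}$ are independent, with means
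\[
\bar\omega_{t,j}=\tanh(Z_{t,j}\operatorname{artanh}\mu),\qquad|\bar\omega_{t,j}|\le2\mu|Z_{t,j}| .
\]
Given $\omega_t$, the variable $Z_{t,j}$ is a sum of $m$ independent terms in $\{0,\pm1\}$, each nonzero with probability $1/d$ and with mean $\pm\mu/d$. Since $\mu^2\le d/m\le1$, we have $\E Z_{t,j}^4\le C(m/d)^2$. Hence
\begin{equation}\label{eq:post}
\E\|\bar\omega_t\|_2\le C\mu\sqrt m,\qquad\E\|\bar\omega_t\|_\infty\le C\mu\sqrt m\,d^{-1/4}.
\end{equation}
The vectors $\bar\omega_1,\dots,\bar\omega_s$ are independent and identically distributed.

\textbf{Step 2: a dictionary.} We choose $v_1,\dots,v_M\in\{\pm1\}^d$ so that the norm $\|z\|_*=\min\{\|u\|_1:\sum_iu_iv_i=z\}$ satisfies
\begin{equation}\label{eq:dict}
\E\|\bar\omega_t\|_*\le C\mu\sqrt{m/\log d}.
\end{equation}
This is a weak form of a known property of random polytopes~\cite{GH}, and we prove it directly. Let $v_1,\dots,v_d$ be the rows of a Hadamard matrix, which ensures $\|z\|_*\le\|z\|_2$. Draw the remaining $d^2$ vectors independently and uniformly.

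Fix $z$ with $\|z\|_\infty\le1$ and $\|z\|_2^2\le\log d$, and let $W(v)=\prod_j(1+z_jv_j)\ge0$. For uniform $v$ we have $\E W=1$, $\E[Wv]=z$, and $\E W^2\le d$. So $\hat z=d^{-2}\sum_{i>d}W(v_i)v_i$ satisfies $\E\|\hat z\|_*\le1$ and $\E\|\hat z-z\|_2^2\le1$. Thus $\E\|z\|_*\le2$. By homogeneity, every fixed $z$ satisfies
\[
\E\|z\|_*\le2\|z\|_\infty+2\|z\|_2/\sqrt{\log d}.
\]
The law of $\bar\omega_t$ does not involve the dictionary. By~\eqref{eq:post} and Fubini's theorem, some dictionary satisfies~\eqref{eq:dict}, and we fix one.

For $\bi\in[M]^s$, put $v_\bi=v_{i_1}\otimes\dots\otimes v_{i_s}$. For a vector $w$ indexed by $[M]^s$ and a tensor $A\in(\R^d)^{\otimes s}$, define
\[
\Phi w=\sum_\bi w_\bi v_\bi,\qquad(\Psi A)_\bi=d^{-s}\langle A,v_\bi\rangle\,\mathbf 1\{\bi\in[d]^s\},\qquad\Pi=\mathrm{Id}-\Psi\Phi .
\]
Then $\Phi\Psi=\mathrm{Id}$, $\Phi\Pi=0$, $\|\Psi A\|_2=d^{-s/2}\|A\|_2$, and $\|\Psi A\|_\infty\le\|A\|_\infty$.

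\textbf{Step 3: the rows and the priors.} A row is either a null symbol or a pair $(\bi,\pm)$. Define $f=0$ when the row is null, and otherwise
\[
f\big((\bi,\pm),y_1,\dots,y_s\big)=\pm\langle v_\bi,y_1\otimes\dots\otimes y_s\rangle\in\{-1,1\}.
\]
Let $q_\bi=\frac{\pi_0}2(M^{-s}+d^{-s}\mathbf 1\{\bi\in[d]^s\})$. The row distribution $Q_0^w$ gives mass $1-\pi_0$ to the null symbol and mass $(q_\bi\pm w_\bi)/2$ to $(\bi,\pm)$.

Draw $\nu$ uniformly from the cube $[-\tau,\tau]^{[M]^s}$, independently of the $\omega_t$, and put $w=\Pi\nu+\Psi A$. Here
\[
A=0\quad\text{under prior }0,\qquad A=\beta\,\omega_1\otimes\dots\otimes\omega_s\quad\text{under prior }1 .
\]
We have $|\nu_\bi|\le q_\bi/10$ for all $\bi$. For $\bi\in[d]^s$ we have $|(\Psi\Phi\nu)_\bi|\le M^s\tau\le q_\bi/10$ and $\beta=o(q_\bi)$. So $|w_\bi|\le q_\bi/2$ for every tensor $A$ with $\|A\|_\infty\le\beta$, and $Q_0^w$ is a distribution. Since $\Phi w=A$, the mean of $f$ is $0$ under prior $0$ and $\beta\mu^s=\Delta$ under prior $1$.

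\textbf{Step 4: the priors are indistinguishable.} Work under prior $1$ and condition on $Y$ and $\nu$. Let
\[
\bar A=\E[A\mid Y]=\beta\,\bar\omega_1\otimes\dots\otimes\bar\omega_s,\qquad\bar Q=Q_0^{\Pi\nu+\Psi\bar A}.
\]
We first show that the $m$ rows are close in law to $m$ independent draws from $\bar Q$. Let $A'$ be a conditionally independent copy of $A$. The usual second moment identity for mixtures gives
\[
1+\chi^2=\E\big(1+\langle A-\bar A,\mathsf K(A'-\bar A)\rangle\big)^m\le\E\exp\big(m\langle A-\bar A,\mathsf K(A'-\bar A)\rangle\big),
\]
where $\langle x,\mathsf Kx'\rangle=\sum_{\bi,\pm}(\Psi x)_\bi(\Psi x')_\bi/(4\bar Q(\bi,\pm))$, and the quantity raised to the power $m$ is nonnegative. For $\bi\in[d]^s$ we have $\bar Q(\bi,\pm)\ge\pi_0d^{-s}/8$, so $\|\mathsf K\|_{\rm op}\le4/\pi_0$.

For a fixed tensor $T$, reveal $\omega_1,\dots,\omega_s$ in order. The $t$-th martingale increment of $\langle T,A-\bar A\rangle$ is a linear form in $\omega_t-\bar\omega_t$, whose coefficient vector has Euclidean norm at most $\beta d^{(s-1)/2}\|T\|_2$. By Hoeffding's lemma,
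\[
\E\exp\langle T,A-\bar A\rangle\le\exp\big(s\beta^2d^{s-1}\|T\|_2^2/2\big).
\]
Take $T=m\mathsf K(A'-\bar A)$, so that $\|T\|_2\le8m\beta d^{s/2}/\pi_0$. Uniformly in $Y$ and $\nu$, we obtain
\[
\log(1+\chi^2)\le\frac{32s}d\Big(\frac{m\beta^2d^s}{\pi_0}\Big)^2=m^{o(1)}d^{-1/2}=o(1).
\]
So we may replace the rows by independent draws from $\bar Q$, at a cost of $o(1)$ in total variation.

Next, take the tensor product of optimal representations of the $\bar\omega_t$, multiplied by $\beta$. This gives $u=u(Y)$ with $\Phi u=\bar A$. By independence and~\eqref{eq:dict},
\[
\E\|u\|_1\le\beta\big(C\mu\sqrt{m/\log d}\big)^s\le C\lambda .
\]
Moreover, $\Pi\nu+\Psi\bar A=\Pi(\nu-u)+u$. Given $Y$, the laws of $\nu-u$ and $\nu$ are within total variation distance $\|u\|_1/(2\tau)$. The mean of this quantity is $o(1)$, because $1/\tau\le Cm^{1/3}$ and $\lambda=m^{-1/2+o(1)}$.

We can therefore couple the two priors so that they share $Y$ and, with probability $1-o(1)$, the vector $\nu_0$ drawn under prior $0$ equals $\nu-u$. On that event the row distributions are $Q_0^{\Pi\nu_0}$ and $Q_0^{\Pi\nu_0+u}$, which are at distance $\|u\|_1/2$. Couple the rows one at a time. By~\eqref{eq:couple}, the two output laws of any private algorithm are within distance
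\begin{equation}\label{eq:close}
o(1)+\eps m\,\E\|u\|_1\le o(1)+Cc_1 .
\end{equation}

\textbf{Step 5: exact degeneracy.} Condition both priors on the event that $|\langle v_i,\omega_t\rangle|\le\sqrt d\log d$ for all $i$ and $t$. By Hoeffding's inequality this event has probability $1-o(1)$, so~\eqref{eq:close} still holds. We claim that every nonempty $J\subseteq\{0,\dots,s\}$ satisfies
\begin{equation}\label{eq:approx}
\big|\E_Q[f\mid y_J]\big|\le\lambda^{r-|J|}.
\end{equation}
If $0\in J$, each of the $r-|J|$ integrated columns contributes a factor of absolute value at most
\[
\mu\log d/\sqrt d=m^{-1/2+o(1)}d^{-1/(16s)}\le\lambda .
\]
If $0\notin J$, the left side of~\eqref{eq:approx} is at most $\beta\mu^{s-|J|}=\Delta\mu^{-|J|}$. This is at most $\lambda^{r-|J|}$, because $\Delta=\lambda^rm^{o(1)}$ and $\mu/\lambda$ exceeds a fixed positive power of $m$.

We also have $|\theta(Q)|\le\Delta\le\lambda^{r-1}$. So the Hoeffding components $f_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\E_Q[f\mid y_{J'}]$ satisfy $|f_J|\le2^r\lambda^{r-|J|}$ for $J\ne\varnothing$.

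For each $Q$ in the support of the priors, add a new point $\star_Q$ to each of the $r$ spaces, and let $Q'_t=(1-\lambda)Q_t+\lambda\delta_{\star_Q}$. Extend $f_J$ by zero to tuples in which one of its arguments is $\star_Q$. Let $\varphi=1$ on the original points and $\varphi(\star_Q)=1-1/\lambda$. On the support of $Q'$, define
\[
f'(y)=\theta(Q)+\sum_{J\ne\varnothing}f_J(y_J)\prod_{t\notin J}\varphi(y_t).
\]
On tuples with no new point, $f'=f$. A tuple that contains $\star_Q$ determines $Q$. So these formulas are consistent, and they define a single function $f'$ once we set it to zero on tuples containing two different new points.

Under $Q'$, the function $\varphi$ has mean zero and each $f_J$ has mean zero in each of its arguments. Hence every term of the sum vanishes when any one argument is integrated out. The new model is therefore canonical, with $\theta(Q')=\theta(Q)$.

A sample from $Q'$ can be obtained from a sample from $Q$ by changing at most $r\lambda m$ entries on average. By~\eqref{eq:couple}, this adds at most $Cc_1$ to~\eqref{eq:close}. For small $c_1$, the new model is $\Delta$-hard.

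Finally, $|\varphi|\le1/\lambda$ gives $|f'|\le1+4^r$. Also, $f'=0$ unless the row is not null or a new point appears. That event has probability at most $\pi_0+r\lambda\le m^{-c}\le e^{-c\Lambda}$. Hence $\|f'\|_q\le Ce^{-c\Lambda/q}\le C(q/\Lambda)^a$ for all $q\ge2$. Lemma~\ref{lem:lift}, with $K=C\Lambda^{-a}$, gives the lower bound $c\sigma\Lambda^a\Delta$. Since $\log d\ge c\Lambda$ and $m\le CN$, this is at least a constant times $\sigma\Lambda^a\eta(\Lambda/N)^{(r-1)/2}$. \qed

\end{document}
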